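\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amscd,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\odelta}{{\overline\delta}}
\newcommand{\oq}{{\overline q}}
\newcommand{\ophi}{{\overline\phi}}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of the B\"okstedt--Ottosen theorem on negative cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a commutative $\FF_2$-algebra $A$, B\"okstedt and Ottosen constructed a natural algebra homomorphism
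$\ell(A)\to HC^-_*(A)$ from an algebra given by generators and relations. They proved that it is bijective when $A$ is
smooth, supplemented and of finite type. We give a short proof of their theorem, which uses no spectral sequence and no
enumeration of cyclic shuffles. The augmentation turns out to be unnecessary, and the finiteness condition is needed only
for surjectivity.

\begin{flushleft}MSC: 19D55; 16E40\end{flushleft}
\end{abstract}

\section{Introduction}

The $\ell$-functor assigns to a commutative $\FF_2$-algebra another such algebra, presented by four kinds of generators and
twelve kinds of relations. It originates in the work of B\"okstedt and Ottosen on the Borel cohomology of free loop spaces
\cite{BO99}, \cite{BO05}. In \cite{BO16} they compared it with negative cyclic homology. Their main result,
\cite{BO16} Theorem 5.2, provides a natural algebra homomorphism
\[ \psi:\ell(A)\to HC^-_*(A) \]
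which is compatible with the antisymmetrization map $\Omega^*_{A|\FF_2}\to HH_*(A)$, and which is an isomorphism if $A$ is
smooth, supplemented and of finite type.

Their proof, the only one we know of, has three parts. To construct $\psi$, they expand the relations by means of shuffles
and cyclic shuffles and exhibit bounding chains. To determine the associated graded object of $\ell(A)$, they use a
deformation quantization of the de Rham complex together with \cite{BO99} Theorem 8.5. To compare this object with
$HC^-_*(A)$, they prove that a spectral sequence collapses and apply Boardman's convergence theory. We replace each part by a
shorter argument.

For the construction of $\psi$ we use universal examples. The negative cyclic homology of a polynomial ring in $N$ variables
injects into the de Rham complex in degrees $\geq N-1$. Eight of the twelve relations lie in this range, so they follow from
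identities between differential forms. Three more are immediate. The last one is determined by homogeneity up to a constant
in $\FF_2$, which can be read off from a single coefficient.

For the structure of $\ell(A)$ we adjoin a square root of the periodicity class $u$. Modulo the generators $\delta(x)$, a
linear change of variables then turns the presentation of $\ell(A)$ into that of a polynomial ring over the de Rham complex.
This substitution is a characteristic two version of one used by Cuntz and Quillen \cite{CQ}; see Remark \ref{rem:CQ}.

For the comparison, a diagram chase shows that multiplication by $u$ is surjective on both the kernel and the cokernel of
$\psi$, and this forces them to vanish.

The definition of $\ell$, the formulas for $\psi$ and the diagram in Theorem \ref{thm:main} are due to B\"okstedt and
Ottosen, but we assume none of their results. Like them, we rely on the standard products in cyclic homology and on the
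classical theorems of Hochschild--Kostant--Rosenberg and Cartier.

\section{Negative cyclic homology}

We fix notation and recall the classical results that we need; a general reference is \cite{Loday}. Throughout, $k=\FF_2$ and
$A$ is a commutative, unital and non-negatively graded $k$-algebra. An ungraded algebra is placed in degree zero.

The normalized Hochschild complex $C_*(A)=\bigoplus_n A\otimes(A/k)^{\otimes n}$ is spanned by the chains
$x_0[x_1|\dots|x_n]$. For homogeneous $x_i$, such a chain has internal degree $\sum|x_i|$ and degree $n-\sum|x_i|$.
Subscripts refer to the latter. The operators
\begin{align*}
b(x_0[x_1|\dots|x_n])&=x_0x_1[x_2|\dots|x_n]+\sum_{i=1}^{n-1}x_0[x_1|\dots|x_ix_{i+1}|\dots|x_n]\\
&\qquad+x_nx_0[x_1|\dots|x_{n-1}],\\
B(x_0[x_1|\dots|x_n])&=\sum_{i=0}^n1[x_i|\dots|x_n|x_0|\dots|x_{i-1}]
\end{align*}
satisfy $b^2=B^2=bB+Bb=0$. The homology of $b$ is $HH_*(A)$. With $u$ of degree $-2$, the homology of
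\[ C^-_m(A)=\prod_{i\geq0}u^iC_{m+2i}(A) \]
with respect to $b+uB$ is $HC^-_*(A)$. Setting $u=0$ defines a map $h$ and a long exact sequence
\[ \dots\to HC^-_{m+2}(A)\xrightarrow{\cdot u}HC^-_m(A)\xrightarrow{h}HH_m(A)\xrightarrow{\partial}HC^-_{m+1}(A)\to\dots \]
in which $\partial$ sends the class of $c$ to the class of $Bc$.

Both $HH_*(A)$ and $HC^-_*(A)$ are commutative algebras, naturally in $A$, and $h$ is an algebra homomorphism (\cite{HJ},
\cite{Loday} 4.2, 4.3 and 5.1.13). The products are induced by $sh$ and by the $u$-bilinear extension of $sh+u\cdot sh'$
respectively. On a pair $x_0[x_1|\dots|x_m]$, $y_0[y_1|\dots|y_n]$, the map $sh$ gives the sum of the chains
$x_0y_0[\,\dots]$ over all shuffles of $x_1,\dots,x_m$ with $y_1,\dots,y_n$. The map $sh'$ gives a sum of chains
$1[\,\dots]$ whose entries are certain permutations of $x_0,\dots,x_m,y_0,\dots,y_n$. We never need to know which
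permutations occur, only that \emph{$sh'$ vanishes if $x_0=1$ or $y_0=1$}.

Write $\Omega=\Omega^*_{A|k}$ for the de Rham complex. It is the commutative $A$-algebra generated by symbols $dx$, $x\in A$,
which are additive in $x$ and satisfy $d(xy)=x\,dy+y\,dx$ and $(dx)^2=0$. We grade it by $\deg x=-|x|$ and
$\deg dx=1-|x|$. The antisymmetrization map and the Cartier map are the natural algebra homomorphisms
\begin{align*}
&\epsilon:\Omega\to HH_*(A); && x_0\,dx_1\cdots dx_n\mapsto\sum_{\sigma\in S_n}x_0[x_{\sigma(1)}|\dots|x_{\sigma(n)}],\\
&\Phi:\Omega\to\Ker(d)/\image(d); && x\mapsto x^2,\quad dx\mapsto x\,dx.
\end{align*}

\begin{theorem}[Hochschild--Kostant--Rosenberg, Cartier]
\label{thm:classical}
If $A$ is smooth over $k$, then $\epsilon$ and $\Phi$ are isomorphisms.
\end{theorem}

See \cite{HKR} or \cite{Loday} 3.4.4 for $\epsilon$, and \cite{Cartier} or \cite{Katz} Theorem 7.2 for $\Phi$. Both maps commute
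with filtered colimits, so the conclusion also holds for polynomial algebras on infinitely many generators. Here, as in
\cite{BO16}, smoothness is used only through these two isomorphisms.

\begin{lemma}
\label{lem:vanishing}
Suppose that $HH_m(A)=0$ for all $m>N$. Then $HC^-_m(A)=0$ for $m>N$, and $h$ is injective on $HC^-_m(A)$ for $m\geq N-1$.
\end{lemma}

\begin{proof}
Let $\sum u^ic_i$ be a cycle of degree $m>N$, so that $bc_i=Bc_{i-1}$. Starting from $e_{-1}=0$, choose $e_i$ with
$be_i=c_i+Be_{i-1}$. This is possible because the right hand side has degree $m+2i>N$ and is a $b$-cycle: by induction
$bBe_{i-1}=Bbe_{i-1}=Bc_{i-1}$. Then $\sum u^ie_i$ has boundary $\sum u^ic_i$. The second claim follows, since the kernel of
$h$ on $HC^-_m(A)$ is $uHC^-_{m+2}(A)$.
\end{proof}

\section{The $\ell$-functor}

The following is \cite{BO16} Definition 4.1, with the same numbering of the relations.

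\begin{definition}
The commutative unital $k$-algebra $\ell(A)$ has generators $u$ and $\delta(x)$, $\phi(x)$, $q(x)$ for $x\in A$. The
relations are, for all $x,y,z\in A$,
\begin{align}
&\phi(x+y)=\phi(x)+\phi(y),\label{r1}\\
&\delta(x+y)=\delta(x)+\delta(y),\label{r2}\\
&q(x+y)=q(x)+q(y)+\delta(xy),\label{r3}\\
&\delta(xy)\delta(z)+\delta(yz)\delta(x)+\delta(zx)\delta(y)=0,\label{r4}\\
&\phi(xy)=\phi(x)\phi(y)+uq(x)q(y),\label{r5}\\
&q(xy)=q(x)\phi(y)+\phi(x)q(y),\label{r6}\\
&\delta(x)^2=0,\label{r7}\\
&q(x)^2=0,\label{r8}\\
&\delta(x)\phi(y)=\delta(xy^2),\label{r9}\\
&\delta(x)q(y)=\delta(xy)\delta(y),\label{r10}\\
&u\delta(x)=0,\label{r11}\\
&\phi(1)=1.\label{r12}
\end{align}
For homogeneous $x$, the generators $u$, $\delta(x)$, $\phi(x)$, $q(x)$ have degrees $-2$, $1-|x|$, $-2|x|$, $1-2|x|$. We let
$I\subseteq\ell(A)$ be the ideal generated by all $\delta(x)$.
\end{definition}

The next proposition and its proof are as in \cite{BO16} Propositions 4.3 and 4.4. We include the verification for completeness.

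\begin{proposition}
\label{prop:rtau}
The formulas
\begin{align*}
&r:\ell(A)\to\Omega; && \delta(x)\mapsto dx,\quad \phi(x)\mapsto x^2,\quad q(x)\mapsto x\,dx,\quad u\mapsto0,\\
&\tau:\Omega\to\ell(A); && x_0\,dx_1\cdots dx_n\mapsto\delta(x_0)\delta(x_1)\cdots\delta(x_n)
\end{align*}
define an algebra homomorphism $r$ and a linear map $\tau$. One has $r\tau=d$, $\tau r=0$, $u\tau=0$ and $\image(\tau)=I$.
\end{proposition}

\begin{proof}
Under $r$, the relations (\ref{r3}), (\ref{r4}), (\ref{r6}), (\ref{r9}), (\ref{r10}) become the identities
\begin{gather*}
(x+y)\,d(x+y)=x\,dx+y\,dy+d(xy),\qquad d(xy)\,dz+d(yz)\,dx+d(zx)\,dy=0,\\
xy\,d(xy)=xy^2dx+x^2y\,dy,\qquad y^2dx=d(xy^2),\qquad y\,dx\,dy=d(xy)\,dy,
\end{gather*}
and the others clearly hold. The formula for $\tau$ respects additivity by (\ref{r2}), the Leibniz rule by (\ref{r4}), and
$(dx)^2=0$ by (\ref{r7}). Clearly $r\tau=d$, and $u\tau=0$ by (\ref{r11}).

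We have $\tau(r(\alpha)\omega)=\alpha\tau(\omega)$ for all $\alpha\in\ell(A)$ and $\omega\in\Omega$. Indeed, for
$\alpha=\delta(x)$, $\phi(x)$, $q(x)$, $u$ this follows from the definition, (\ref{r9}), (\ref{r10}), (\ref{r11})
respectively. Hence $\image(\tau)$ is an ideal, and so it equals $I$. Taking $\omega=1$ gives
$\tau r(\alpha)=\alpha\delta(1)$. This is zero, because (\ref{r3}) with $x=y=1$ and with $x=y=0$ gives
$\delta(1)=q(0)=\delta(0)=0$.
\end{proof}

We thus have a chain complex
\begin{equation}
\label{eq:complex}
\dots\to\ell(A)\xrightarrow{\cdot u}\ell(A)\xrightarrow{r}\Omega\xrightarrow{\tau}\ell(A)\to\dots
\end{equation}
Its exactness properties come from the following observation.

\begin{proposition}
\label{prop:root}
There is an algebra homomorphism with kernel $I$ given by
\[ j:\ell(A)\to\Omega[t];\quad\delta(x)\mapsto0,\quad\phi(x)\mapsto x+t\,dx,\quad q(x)\mapsto dx,\quad u\mapsto t^2. \]
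The map $j_0:\ell(A)\to\Omega$ obtained by setting $t=0$ is surjective with kernel $I+u\ell(A)$.
\end{proposition}

\begin{proof}
Let $R=(\ell(A)/I)[t]/(t^2-u)$. This is the commutative $k[t]$-algebra generated by symbols $\phi(x)$ and $q(x)$, additive in
$x$, subject to (\ref{r5}), (\ref{r6}), (\ref{r8}) and (\ref{r12}) with $u=t^2$. Replace the generators $\phi(x)$ by
\[ s(x)=\phi(x)+tq(x). \]
Then (\ref{r6}) reads $q(xy)=q(x)s(y)+s(x)q(y)$. In its presence, (\ref{r5}) is equivalent to $s(xy)=s(x)s(y)$, because
\[ s(x)s(y)=\phi(x)\phi(y)+t^2q(x)q(y)+tq(xy). \]
Also (\ref{r6}) gives $q(1)=0$, so (\ref{r12}) is equivalent to $s(1)=1$. The relations therefore say exactly that $s$ is a
ring homomorphism and that $q$ is a derivation over $s$ with $q(x)^2=0$. Hence $s(x)\mapsto x$, $q(x)\mapsto dx$ is an
isomorphism $R\cong\Omega[t]$.

Let $j$ be the composite $\ell(A)\to R\cong\Omega[t]$. Its kernel is $I$, since $R$ is free over $\ell(A)/I$ with basis
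$1,t$. The claim about $j_0$ follows from $R/tR=\ell(A)/(I+u\ell(A))$.
\end{proof}

\begin{corollary}
\label{cor:exact}
For every $A$ one has $\Ker(\cdot u)=\image(\tau)$. If $\Phi$ is an isomorphism, then the complex (\ref{eq:complex}) is exact.
\end{corollary}

\begin{proof}
If $u\alpha=0$, then $t^2j(\alpha)=0$, so $\alpha\in\Ker(j)=I=\image(\tau)$.

For every $\alpha$, the form $r(\alpha)$ is closed with cohomology class $\Phi(j_0(\alpha))$, as one sees on generators. Now
let $\Phi$ be an isomorphism. Then $\image(r)$ meets every cohomology class, and it contains $\image(d)$ because $d=r\tau$.
Thus
\[ \Ker(d)=\image(r)\subseteq\Ker(\tau)\subseteq\Ker(d), \]
and these three spaces coincide. Finally, let $r(\alpha)=0$. Then $j_0(\alpha)=0$, so $\alpha=\tau(\omega)+u\beta$ for some
$\omega$ and $\beta$. Applying $r$ gives $d\omega=0$. Hence $\tau(\omega)=0$ and $\alpha=u\beta$.
\end{proof}

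\begin{remark}
\label{rem:CQ}
In \cite{BO16} Theorem 4.8, the quotient $\ell(A)/I$ is identified with $\Omega[u]$ under the product
$\omega*\eta=\omega\eta+u\,d\omega\,d\eta$. This is a version of the Fedosov product, and $\omega\mapsto\omega+t\,d\omega$
carries it to the ordinary product. The analogous substitution $x\mapsto x+dx$ appears in the description of the free product
of an algebra with itself by noncommutative forms \cite{CQ}.
\end{remark}

\section{The approximation theorem}

\begin{theorem}
\label{thm:main}
Let $A$ be a commutative, unital, non-negatively graded $\FF_2$-algebra. There is a natural algebra homomorphism
$\psi:\ell(A)\to HC^-_*(A)$ with
\[ \delta(x)\mapsto1[x],\quad q(x)\mapsto x[x],\quad\phi(x)\mapsto x^2[\,]+u\,1[x|x],\quad u\mapsto u\,1[\,]. \]
It makes the diagram
\[
\begin{CD}
\ell(A)@>{\cdot u}>>\ell(A)@>{r}>>\Omega@>{\tau}>>\ell(A)\\
@VV{\psi}V@VV{\psi}V@VV{\epsilon}V@VV{\psi}V\\
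HC^-_{*+2}(A)@>{\cdot u}>>HC^-_*(A)@>{h}>>HH_*(A)@>{\partial}>>HC^-_{*+1}(A)
\end{CD}
\]
commute, where the upper row continues as the chain complex (\ref{eq:complex}), in which $\Ker(\cdot u)=\image(\tau)$.

If $\epsilon$ and $\Phi$ are isomorphisms, then both rows are exact and $\psi$ is injective. If in addition the algebra $A^0$ is
finitely generated, then $\psi$ is an isomorphism. In particular, all vertical maps are isomorphisms when $A$ is smooth and
of finite type.
\end{theorem}

Here finite type may mean either finitely generated, or finite dimensional in each degree. In both cases $A^0$ is finitely
generated.

\begin{proof}
The statements about the upper row are Proposition \ref{prop:rtau} and Corollary \ref{cor:exact}.

\emph{The generators.} Denote the proposed images of $\delta(x)$, $q(x)$, $\phi(x)$ by $\odelta(x)$, $\oq(x)$, $\ophi(x)$. The
first two are killed by both $b$ and $B$. The third is a cycle because $b(1[x|x])=1[x^2]=B(x^2[\,])$ and $B(1[x|x])=0$. The
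algebra homomorphisms $h\psi$ and $\epsilon r$ agree on the generators, and hence on all polynomials in them. So the twelve
relations hold after applying $h$.

To prove them in $HC^-_*(A)$ we may forget the grading of $A$. Indeed, each relation says that a certain finite sum of chains
is a boundary. From a bounding chain in the ungraded complex we get one in the graded complex by keeping only the internal
degrees which occur in that sum. By naturality we may then assume that $A$ is the polynomial ring on the variables of the
relation.

\emph{All relations except (\ref{r5}).} For a polynomial ring in $N$ variables, $HH_m\cong\Omega^m$ vanishes for $m>N$. By
Lemma \ref{lem:vanishing}, $h$ is injective in degrees $\geq N-1$. The relations (\ref{r2}), (\ref{r3}) and
(\ref{r6})--(\ref{r10}) have at most two variables and degree at least one, and (\ref{r4}) has three variables and degree
two. So these eight relations hold. Relation (\ref{r12}) is clear, and (\ref{r1}) and (\ref{r11}) follow from
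\begin{gather*}
\ophi(x+y)+\ophi(x)+\ophi(y)=u\,(1[x|y]+1[y|x])=(b+uB)(x[y]),\\
u\,\odelta(x)=(b+uB)(x[\,]).
\end{gather*}

\emph{Relation (\ref{r5}).} Let $A=k[x,y]$, and let $v\in HC^-_0(A)$ be the class of
\[ \ophi(xy)+\ophi(x)\ophi(y). \]
Since $h(v)=0$, we have $v=uw$ with $w\in HC^-_2(A)$. The operators $b$ and $B$ preserve the polynomial bidegree in $(x,y)$,
and $v$ has bidegree $(2,2)$, so we may replace $w$ by its component of that bidegree. Now $h$ embeds $HC^-_2(A)$ in
$HH_2(A)\cong A\,dx\,dy$. The only non-zero element of bidegree $(2,2)$ there is $xy\,dx\,dy$, which is the image of
$\oq(x)\oq(y)$. Thus either $v=u\,\oq(x)\oq(y)$, as desired, or $v=0$.

To exclude $v=0$, let $\lambda:C_4(A)\to k$ be the coefficient of $1[x|y|x|y]$ in the monomial basis. Then $\lambda b=0$,
since every basis element of $C_5(A)$ has total polynomial degree at least five. Also $\lambda B=0$. The only basis elements
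which could contribute are $x[y|x|y]$ and $y[x|y|x]$, and $B$ kills both, since each rotation occurs twice. So $\lambda$
vanishes on the $u^2$-coefficient of every boundary in $C^-_0(A)$.

Because $sh'$ vanishes when one factor begins with $1$, the $u^2$-coefficient of $\ophi(xy)+\ophi(x)\ophi(y)$ is
$sh(1[x|x],1[y|y])$. Exactly one of these six shuffles is $1[x|y|x|y]$, so $\lambda$ takes the value $1$. Hence $v\neq0$.
This completes the construction of $\psi$.

\emph{The diagram.} Let $A$ be arbitrary again. The left square commutes because $\psi(u)=u$, and we have seen that
$h\psi=\epsilon r$. Every ordering of $x_0,\dots,x_n$ is in a unique way a rotation of one which begins with $x_0$. Therefore
\[ \partial\epsilon(x_0\,dx_1\cdots dx_n)=\sum_{\pi\in S_{n+1}}1[x_{\pi(0)}|\dots|x_{\pi(n)}]
=\odelta(x_0)\cdots\odelta(x_n), \]
where the last product involves only $sh$. So $\partial\epsilon=\psi\tau$.

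From now on, assume that $\epsilon$ and $\Phi$ are isomorphisms, so that both rows are exact.

\emph{Injectivity.} Let $K=\Ker(\psi)$ and $\alpha\in K$. Then $\epsilon r(\alpha)=0$, so $\alpha=u\beta$ for some $\beta$.
Since $u\psi(\beta)=0$, there is a form $\omega$ with $\psi(\beta)=\partial\epsilon(\omega)=\psi\tau(\omega)$. Hence
$\alpha=u(\beta+\tau(\omega))$ lies in $uK$. Thus $K=uK$. The elements of $j(K)\subseteq\Omega[t]$ are then divisible by every
power of $t$, so they vanish. This gives $K\subseteq I$, and $K=uK\subseteq uI=0$.

\emph{Surjectivity.} Let $\gamma\in HC^-_*(A)$ and write $h(\gamma)=\epsilon(\omega)$. Then
$\psi\tau(\omega)=\partial h(\gamma)=0$. So $\tau(\omega)=0$, and $\omega=r(\alpha)$ for some $\alpha$. It follows that
$\gamma+\psi(\alpha)$ lies in $\Ker(h)=uHC^-_*(A)$. Hence the cokernel $Q$ of $\psi$ satisfies $Q=uQ$. It is graded, because
by (\ref{r1})--(\ref{r3}) the image of $\psi$ is generated by homogeneous classes. So $Q_m=u^iQ_{m+2i}$ for all $m$ and all
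$i\geq0$.

Suppose that $A^0$ is generated by $N$ elements. Among the generators $x$ and $dx$ of $\Omega$, with $x$ homogeneous, only the
$dx$ with $x\in A^0$ have positive degree. They have degree one, and any product of $N+1$ of them is zero. Thus
$HH_*(A)\cong\Omega$ vanishes in degrees above $N$. By Lemma \ref{lem:vanishing} the same is true of $HC^-_*(A)$, and hence of
$Q$. Therefore $Q=0$.

The last statement of the theorem now follows from Theorem \ref{thm:classical}.
\end{proof}

\begin{remark}
The hypothesis on $A^0$ cannot be omitted. Let $A=k[x_1,x_2,\dots]$ be ungraded. The cycles
$u^i\,\oq(x_1)\cdots\oq(x_{2i})$, $i\geq1$, have distinct polynomial degrees. They represent non-zero classes, by
Proposition \ref{prop:root} and the injectivity of $\psi$. Summing over arbitrary subsets of them gives uncountably many
classes in $HC^-_0(A)$, whereas $\ell(A)$ is countable.
\end{remark}

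\end{document}
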